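# ON SUMS OF SHIFTED AND TWISTED HECKE SERIES IN SHORT INTERVALS

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $1\le G\le K$ and every real $t$ we prove
$$\sum_{K-G\le\kappa_j\le K+G}\alpha_jH_j(\tfrac12)\,|H_j(\tfrac12+it)|^2\ll_\varepsilon (GK+|t|)^{1+\varepsilon}.$$
Here $H_j(s)$ is the Hecke series of the Maass form with eigenvalue $\frac14+\kappa_j^2$, and $\alpha_j$ is the harmonic weight. The case $t=0$ is Ivić's bound for the cubic moment. The estimate has Lindelöf strength as soon as $GK\ge K+|t|$, whereas the known fourth moment requires $GK\ge (K+|t|)^{4/3}$. We also obtain a version that is uniform in twists by Dirichlet characters.

## 1. Introduction and statement of results

Our aim is to move two of the three factors in Ivić's cubic moment along the critical line, and to twist them, while keeping the bound predicted by the Lindelöf hypothesis. We first fix notation, referring to [11] for background.

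Take an orthonormal basis of Hecke–Maass cusp forms for $SL_2(\mathbb Z)$. The $j$th form has Laplace eigenvalue $\frac14+\kappa_j^2$, Hecke eigenvalues $t_j(n)$ and first Fourier coefficient $\rho_j(1)$. Put $\alpha_j=|\rho_j(1)|^2/\cosh\pi\kappa_j$. For a primitive Dirichlet character $\chi$, the series
$$H_j(s,\chi)=\sum_{n\ge1}t_j(n)\chi(n)n^{-s}$$
extends to an entire function. We write $H_j(s)$ when $\chi=1$. If $\chi$ is real, then $H_j(\frac12,\chi)\ge0$ (Guo [3]).

Ivić [5] proved that
$$\sum_{|\kappa_j-K|\le G}\alpha_jH_j^3(\tfrac12)\ll_\varepsilon GK^{1+\varepsilon}\qquad(K^\varepsilon\le G\le K),\tag{1.1}$$
and deduced $H_j(\frac12)\ll_\varepsilon\kappa_j^{1/3+\varepsilon}$. Qi [15] later turned (1.1) into an asymptotic formula.

Away from the central point, the strongest tool has been the bound of Jutila and Motohashi [7],
$$\sum_{|\kappa_j-K|\le G}\alpha_j|H_j(\tfrac12+it)|^4\ll_\varepsilon GK^{1+\varepsilon}\qquad\big((K+|t|)^{4/3+\varepsilon}\le GK\le K^2\big).\tag{1.2}$$
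It needs intervals of length at least $K^{1/3}$.

For a real primitive character $\chi_1$ to an odd modulus $q_1$, Young [17], following Conrey and Iwaniec [2], estimated a cubic moment over all forms of level $q_1$. For level one his result gives
$$\sum_{|\kappa_j-K|\le G}\alpha_jH_j^3(\tfrac12,\chi_1)\ll_\varepsilon (q_1GK)^{1+\varepsilon}.\tag{1.3}$$
Petrow and Young [14] treated complex characters, again in families of higher level.

**THEOREM.** *Let $\chi \pmod q$ and $\chi_1\pmod{q_1}$ be primitive characters, with $\chi_1$ real and $(q,q_1)=1$. Put $Q=qq_1^{3/2}$. For $1\le G\le K$ and all real $t$,*
$$\sum_{|\kappa_j-K|\le G}\alpha_jH_j(\tfrac12,\chi_1)\,|H_j(\tfrac12+it,\chi\chi_1)|^2\ll_\varepsilon\big(GK+QK+Q^2|t|\big)^{1+\varepsilon}.\tag{1.4}$$

The moduli may equal $1$, and the constant depends only on $\varepsilon$. Taking $q=q_1=1$ and applying Hölder's inequality between $t$ and $0$, we obtain the following.

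**Corollary 1.** *If $1\le G\le K$, $|t|\le GK$ and $0\le b\le2$, then*
$$\sum_{|\kappa_j-K|\le G}\alpha_jH_j(\tfrac12)^{3-b}|H_j(\tfrac12+it)|^b\ll_\varepsilon GK^{1+\varepsilon}.\tag{1.5}$$

For $b=2$, (1.2) yields this only when $GK\ge(K+|t|)^{4/3+\varepsilon}$. For example, if $G=1$ and $|t|\le K$, then (1.1), (1.2) and the spectral large sieve give $K^{10/9+\varepsilon}$, while (1.5) gives $K^{1+\varepsilon}$. If $G=K$, the admissible range of $|t|$ grows from $K^{3/2}$ to $K^2$.

Taking $t=0$ in the Theorem gives the next result.

**Corollary 2.** *For $1\le G\le K$,*
$$\sum_{|\kappa_j-K|\le G}\alpha_jH_j(\tfrac12)|H_j(\tfrac12,\chi)|^2\ll_\varepsilon GK^{1+\varepsilon}\qquad(q\le G),$$
$$\sum_{|\kappa_j-K|\le G}\alpha_jH_j^3(\tfrac12,\chi_1)\ll_\varepsilon GK^{1+\varepsilon}\qquad(q_1\le G^{2/3}).$$

The second bound removes the factor $q_1$ from (1.3).

The Theorem has limits. For $t=0$ and $q=q_1=1$ it returns (1.1), so it does not lower the exponent $\frac13$. We cannot take $b=3$ in (1.5), because the proof needs one non-negative factor. We also expect that $Q^2|t|$ can be replaced by $Q|t|$.

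The proof converts the sum into a fourth moment of Dirichlet $L$-functions. Identities of this kind go back to Motohashi [11] and to [2]. General forms were proposed by Michel and Venkatesh [9] and proved by Nelson [12], Wu [16] and Kwan [8]; see also [1]. Humphries and Khan [4] studied the analogous moment with the adjoint lift of a cusp form. We derive the identity we need in the manner of [16].

The uniformity comes from our test function at infinity, which depends on both $K$ and $t$. It is suggested by the orbit method of Nelson and Venkatesh [13]. Its transform can be estimated without special functions, even when $|t|$ is close to $K$. Standard facts about $GL_2$ are taken from [6] and [9].

## 2. Beginning of proof

Denote the sum in (1.4) by $\mathcal C$, and put
$$T=K+|t|,\qquad U=\max(1,GK/T).$$
Then $1\le U\le T$, and every $\kappa_j$ occurring in $\mathcal C$ satisfies $|\kappa_j^2-K^2|\le3UT$. Since $UT\le GK+T$ and $Q(UT|t|)^{1/2}\le UT+Q^2|t|$, it is enough to prove
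$$\mathcal C\ll (QT)^{O(\varepsilon)}\big(UT+QT+Q(UT|t|)^{1/2}\big).\tag{2.1}$$
Implied constants may depend on $\varepsilon$. The symbol $\ll_*$ marks estimates used only for convergence, whose constants may depend on all the parameters.

We work on $X=PGL_2(\mathbb Q)\backslash PGL_2(\mathbb A)$ and write
$$\mathbf a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\qquad \mathbf n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad \mathbf n'(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix}.$$
The groups $\mathbb Z_p^\times$ and $PGL_2(\mathbb Z_p)$ have measure $1$, and $d^\times y=dy/|y|$ on $\mathbb R^\times$. As usual $R(f)\varphi(g)=\int f(x)\varphi(gx)\,dx$ and $f^*(g)=\overline{f(g^{-1})}$.

Let $\omega$ and $\omega_1$ be the characters of $\mathbb I=\mathbb A^\times/\mathbb Q^\times$ whose $L$-functions are $L(s+it,\chi)$ and $L(s,\chi_1)$. Thus $\omega_\infty(y)=y^{it}$ for $y>0$.

**The test function.** Put
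$$\theta=-\frac tT,\qquad \nu=\frac{K^2-t^2}{T^2},\qquad \Lambda=\theta^2+\nu=\frac{K^2}{T^2},\qquad M=\begin{pmatrix}\theta&\nu\\1&-\theta\end{pmatrix}.$$
The three numbers lie in $[-1,1]$, and $M^2=\Lambda$.

Let $N=200$, and let $\delta>0$ be a small absolute constant. There are real functions $k_0,k_1\in C_c^N(-\delta,\delta)$ such that
$$\phi(0)=\int k_0\,\phi+\int k_1\,\phi^{(N+2)}\tag{2.2}$$
for all smooth $\phi$. Indeed, one takes for $k_1$ a cut-off of $x_+^{N+1}/(N+1)!$ and integrates by parts. Fix also a real $k\in C_c^\infty(1,2)$ with $\int k\,d^\times y=1$.

For $\mu=0,1$ define measures on $PGL_2(\mathbb R)$ as follows:

- $m$ is the image of $k(y)y^{it}d^\times y$ under $y\mapsto\mathbf a(y)$;
- $m'_\mu$ is the image of $\sqrt T\,k_\mu(\sqrt Tx)e^{-iTx}dx$ under $x\mapsto\mathbf n(x)$;
- $m''_\mu$ is the image of $Uk_\mu(Ur)e^{-2i\Lambda Tr}dr$ under $r\mapsto\exp(rM)$.

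Let $f_\infty$ be any one of the four convolutions $m*m'_\mu*m''_{\mu'}$. Since $M$ is not upper triangular, $f_\infty$ is a compactly supported $C^N$ function.

Let $p_1,p_2,p_3\ll\log 2Q$ be the three least primes not dividing $qq_1$. Let $\iota_p(g)$ equal $\omega_{1,p}(\det g)$ on $PGL_2(\mathbb Z_p)$ and $0$ elsewhere. Put $f_p=\lambda_p*\iota_p$, where $\lambda_p$ is the following combination of point masses:
$$\lambda_p=\delta_{\mathbf n(p^{-n})}\quad(p^n\,\|\,qq_1),\qquad \lambda_{p_1}=\delta_1-\delta_{\mathbf n(1/p_1)},\qquad \lambda_{p_2}=\delta_1-\delta_{\mathbf n'(1/p_2)},$$
and $\lambda_p=\delta_1$ for all other $p$. Finally let $f=f_\infty\prod_pf_p$.

**The spectral side.** Let $\mathcal H\subset L^2(X)$ be the range of $R(\prod\iota_p)$. It is the level one space multiplied by $\omega_1\circ\det$.

For $\varphi\in L^2(X)$, the factor $\lambda_{p_1}$ makes the constant term of $R(f)\varphi$ vanish at $\mathbf a(y)$. Hence the periodic function $x\mapsto R(f)\varphi(\mathbf n(x)\mathbf a(y))$, $x\in\mathbb R$, has mean zero. For large $|y|$, with $y\in\mathbb R_{>0}\times\widehat{\mathbb Z}^\times$, its second derivative is $\ll_*|y|^{-2+1/2}\|\varphi\|$. For small $|y|$ we conjugate by the Weyl element and use $\lambda_{p_2}$. Therefore
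$$R(f)\varphi(\mathbf a(y))\ll_*\min(|y|,|y|^{-1})\,\|\varphi\|.\tag{2.3}$$
So there is a vector $\Phi\in\mathcal H$ with
$$\langle\varphi,\Phi\rangle=\int_{\mathbb I}R(f)\varphi(\mathbf a(y))\,\omega(y)\,d^\times y .$$
The same argument applies to derivatives of $f$, so $\Phi$ lies in the domain of the Casimir operator. Also $\Phi$ is orthogonal to $\omega_1\circ\det$, which $R(f)$ annihilates.

The rest of the spectrum of $\mathcal H$ consists of the twists by $\omega_1$ of the level one cuspidal representations, Maass and holomorphic, and of Eisenstein series with $L(s,\pi)=L(s+ir,\chi_1)L(s-ir,\chi_1)$. For each such $\pi$, with Hecke eigenvalues $t_\pi(n)$, put
$$L^*(s,\pi)=L(s,\pi)\big(1-t_\pi(p_3)p_3^{1-s}+p_3^{2-2s}\big).$$
This function is entire, since the last factor removes any poles in the Eisenstein case. Let $\sigma_\Phi$ be the spectral measure of $\Phi$. By the convexity bound,
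$$\mathcal S(u)=\int L^*(\tfrac12+u,\pi)\,d\sigma_\Phi(\pi)$$
is holomorphic for $\operatorname{Re}u>-\frac14$.

We have $L(\frac12,\pi)\ge0$, by [3] in the cuspidal case and trivially in the Eisenstein case. The classical bound
$$|t_\pi(p)|\le p^{1/4}+p^{-1/4}\tag{2.4}$$
then shows that $L^*(\frac12,\pi)\gg L(\frac12,\pi)\ge0$.

**Lemma 1.** *We have $\mathcal C\ll qq_1\sqrt T\,\sum\mathcal S(0)$, the sum running over the four choices of $f_\infty$.*

*Proof.* Fix $j$, and let $\pi$ be the twist by $\omega_1$ of the representation generated by the $j$th form. The Kirillov model of $\pi_\infty$ contains $C_c^\infty(\mathbb R^\times)$. We normalize it so that $\mathbf n(x)$ acts as multiplication by $e^{ixy}$.

For $W$ in this model, let $\varphi_W\in\pi\cap\mathcal H$ have component $W$ at infinity and normalized components at the primes. By the Rankin–Selberg method,
$$\|\varphi_W\|^2=c\,\alpha_j^{-1}\int|W|^2d^\times y,$$
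with $c$ absolute.

By Hecke's theory, $\langle\varphi_W,\Phi\rangle$ is $H_j(\frac12+it,\chi\chi_1)$ times local factors. Let $\mathrm e_p$ be the standard additive character of $\mathbb Q_p$.

- At $p^n\,\|\,qq_1$ the factor is a Gauss sum of modulus at least $p^{-n/2}$.
- At $p=p_1$ the Kirillov function is multiplied by $1-\mathrm e_p(y/p)$, so the local integral is $p/(p-1)$. After division by the Euler factor it is still $\gg1$, by (2.4).
- At $p_2$ the same holds, by the local functional equation.

Thus, with $\mathcal Z(W)=\int W(y)\omega_\infty(y)\,d^\times y$,
$$|\langle\varphi_W,\Phi\rangle|\gg(qq_1)^{-1/2}\,|H_j(\tfrac12+it,\chi\chi_1)|\,|\mathcal Z(\pi(f_\infty)W)|.\tag{2.5}$$

Call $W$ *admissible* if $W(y)=y^{-it}\phi(v)$, where $v=(y-T)/\sqrt T$ and $\phi\in C_c^\infty(0,1)$ has all derivatives $O(1)$. Such a $W$ has $\int|W|^2d^\times y\ll T^{-1/2}$.

Put $D=y\,\partial_y-\frac12$. The generators of $\mathbf n$ and $\mathbf a$ act as $iy$ and $y\,\partial_y$. The Casimir relation then shows that the generator of $\mathbf n'$ acts as $iy^{-1}(\kappa_j^2+D^2)$. Substituting the values of $\theta$ and $\nu$, we find
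$$y^{it}\big(\pi(M)-2i\Lambda T\big)y^{-it}=\theta+2t\Big(\frac1y-\frac1T\Big)D+\frac{i\nu(y-T)^2}{y}+\frac{i(\kappa_j^2-K^2)}y+\frac iyD^2 .$$
Here $y\in[T,2T]$ and $D=yT^{-1/2}\partial_v-\frac12$. So the right side is a differential operator in $v$ whose coefficients, and all their derivatives, are $O(U)$.

It follows that $U^{-1}(\pi(M)-2i\Lambda T)$ preserves admissibility. So does $T^{-1/2}(iy-iT)=iv$.

Start from an admissible $W$ with a fixed $\phi\ge0$, $\phi\ne0$, so that $\mathcal Z(W)\gg T^{-1/2}$. Apply (2.2) first along $\mathbf n(x)$ and then along $\exp(rM)$. This gives
$$W=\sum_{\mu,\mu'}\pi(m'_\mu)\pi(m''_{\mu'})W_{\mu\mu'}$$
with every $W_{\mu\mu'}$ admissible. Moreover $\mathcal Z\circ\pi(m)=\mathcal Z$. Hence for one of the four $f_\infty$ there is an admissible $W'$ with $|\mathcal Z(\pi(f_\infty)W')|\gg T^{-1/2}$.

By (2.5), the projection of the corresponding $\Phi$ to $\pi$ has squared norm
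$$\gg(qq_1)^{-1}T^{-1/2}\alpha_j|H_j(\tfrac12+it,\chi\chi_1)|^2.$$
Summing over $j$ and using the non-negativity of $L^*(\frac12,\pi)$ proves the lemma. ∎

**The dual side.** Fix $f_\infty$. Write $\mathcal M_p=M_2(\mathbb Z_p)$, and define $\Psi_p^0$ on $M_2(\mathbb Q_p)$ by
$$\Psi^0_p=\begin{cases}1_{\mathcal M_p}&(p\nmid q_1p_3),\\[2pt] \omega_{1,p}(\det)\,1_{GL_2(\mathbb Z_p)}&(p\mid q_1),\\[2pt] 1_{\mathcal M_p}-p\sum_\gamma1_{\gamma\mathcal M_p}+p^3\,1_{p\mathcal M_p}&(p=p_3).\end{cases}$$
In the last line $\gamma$ runs over the $p+1$ usual representatives of determinant $p$. For $\operatorname{Re}u>1$, the function
$$g\mapsto\prod_p\int_{\mathbb Q_p^\times}\Psi_p^0(zg)\,|\det zg|_p^{1+u}d^\times z$$
acts on $\mathcal H$ by a norm-convergent series of Hecke operators, with eigenvalue $L^*(\frac12+u,\pi)$.

Put $\Psi_p=\lambda_p*\Psi^0_p*\lambda_p^*$ and $F=f_\infty*f_\infty^*$. For a real matrix $g$ with entries $a,b,c,d$, put
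$$\Psi_\infty(g)=F(g)\,|\det g|^{-1-u}k(d).$$
This is a compactly supported $C^N$ function on $M_2(\mathbb R)$. On its support $a$, $d$ and $\det g$ are positive. Let $\Psi=\Psi_\infty\prod\Psi_p$.

The quasi-characters of $\mathbb I$ are $\rho=\psi|\cdot|^s$, with $\psi$ a primitive Dirichlet character and $s=\sigma+i\tau$. For $1<\sigma<\operatorname{Re}u$ define
$$Z(u;s,\psi)=\int_{(\mathbb A^\times)^4}\Psi\begin{pmatrix}a&b\\c&d\end{pmatrix}\overline\omega\Big(\frac ad\Big)\rho\Big(\frac{bc}{ad}\Big)|ad|^{1+u}\,d^\times a\,d^\times b\,d^\times c\,d^\times d.$$
This is a fourfold Tate integral. It vanishes for all but finitely many $\psi$, and it factors as
$$Z=Z_\infty Z_{\rm fin}\,L(s,\psi)^2\,L(1+u-s-it,\overline{\psi\chi})\,L(1+u-s+it,\overline\psi\chi).\tag{2.6}$$
Here $Z_\infty$ is the integral at infinity, and the entire function $Z_{\rm fin}$ is the product of the $p$-adic integrals divided by their Euler factors. Each $L$-function is that of the inducing primitive character.

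Integration by parts in $b$ and $c$ continues $Z_\infty$ to $\sigma>-1$, where it is $\ll_*|\tau|^{-10}$ for $|\tau|\ge 1$, locally uniformly in $u$ and $\sigma$. Its only possible pole there is a double pole at $s=0$ for even $\psi$. If $\psi\ne1$, this pole is cancelled by $L(s,\psi)^2$.

**Lemma 2.** *With $Z(s,\psi)=Z(0;s,\psi)$,*
$$\mathcal S(0)=\sum_\psi\frac1{2\pi i}\int_{(1/2)}Z(s,\psi)\,ds+\operatorname*{Res}_{s=1}Z(s,1)-\sum_{\psi\in\{1,\chi,\overline\chi\}}\ \sum_{s_0\in\{0,\pm it\}}\operatorname*{Res}_{s=s_0}Z(s,\psi).\tag{2.7}$$

*Proof.* Let $\operatorname{Re}u>3$. By (2.3), $\mathcal S(u)$ is the integral, against $\omega(y_1/y_2)$, of the kernel of $R(f)L^*(\frac12+u,\cdot)R(f^*)$ at $(\mathbf a(y_1),\mathbf a(y_2))$. This kernel is
$$\int_{\mathbb I}\ \sum_{\gamma\in M_2(\mathbb Q)}\Psi\big(z\,\mathbf a(y_1)^{-1}\gamma\,\mathbf a(y_2)\big)\,|z^2y_2/y_1|^{1+u}\,d^\times z .$$
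Put $y=zy_2/y_1$, $y'=z$ and $x=z/y_1$. Then
$$\mathcal S(u)=\int_{\mathbb I^2}\overline\omega(y/y')|yy'|^{1+u}\int_{\mathbb I}\ \sum_{b,c\in\mathbb Q}\phi\Big(xb,\frac{yy'c}x\Big)\,d^\times x\,d^\times y\,d^\times y',\tag{2.8}$$
where
$$\phi(b,c)=\sum_{a,d\in\mathbb Q^\times}\Psi\begin{pmatrix}ya&b\\c&y'd\end{pmatrix}.$$
The last sum has $\ll_*|yy'|^{-1}$ terms, and it is empty unless $|y|,|y'|\ll_*1$.

The terms with $bc\ne0$ converge absolutely. By Mellin inversion on $\mathbb I$, they contribute $\sum_\psi\frac1{2\pi i}\int_{(2)}Z(u;s,\psi)\,ds$.

The terms with $bc=0$ add up to
$$\vartheta(x)=\phi(0,0)+\sum_{b\ne0}\phi(xb,0)+\sum_{c\ne0}\phi(0,yy'c/x).$$
The factors $\lambda_{p_1}$ and $\lambda_{p_2}$ give $\int_{\mathbb A}\phi(b,0)\,db=\int_{\mathbb A}\phi(0,c)\,dc=0$. By Poisson summation, $\vartheta(x)$ therefore decays like $|x|^{\pm1}$ at the two ends of $\mathbb I$, and $\int|\vartheta|\,d^\times x\ll_*|yy'|^{-2}$. This justifies the order of integration in (2.8).

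Let $\zeta(h,v)$ denote the continuation of Tate's integral $\int h(x)|x|^vd^\times x$. It has residue $-h(0)$ at $v=0$. Splitting the range at $|x|=1$ shows that, for small $v\ne0$,
$$\int_{\mathbb I}\vartheta(x)|x|^vd^\times x=\zeta(\phi(\cdot,0),v)+|yy'|^v\,\zeta(\phi(0,\cdot),-v).$$
The right side is minus the sum of the residues at $s=0$ and $s=-v$ of the continuation of
$$|yy'|^{-s}\iint\phi(b,c)|b|^{s+v}|c|^s\,d^\times b\,d^\times c .$$
Write this sum as an integral over a small fixed circle, let $v\to0$, and integrate over $y$ and $y'$. We find that the terms with $bc=0$ contribute $-\operatorname{Res}_{s=0}Z(u;s,1)$.

Moving the line of integration to $\sigma=-\frac12$ now gives
$$\mathcal S(u)=\sum_\psi\frac1{2\pi i}\int_{(-1/2)}Z(u;s,\psi)\,ds+\operatorname*{Res}_{s=1}Z(u;s,1).$$
By (2.6), the integrals are holomorphic for $\operatorname{Re}u>-\frac14$, and the residue has poles at most at $u=1\pm it$. So we may put $u=0$. Moving the line back to $\sigma=\frac12$ gives (2.7). ∎

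## 3. Estimates of exponential integrals and sums

From now on $u=0$. Let $\mathcal R$ be the region $-\varepsilon\le\sigma\le1+\varepsilon$, $|s|\ge\varepsilon$. On $\mathbb R^\times$, $\rho(z)$ is $|z|^s$ or $\operatorname{sgn}(z)|z|^s$. Divergent integrals are understood by analytic continuation.

**Lemma 3.** *Let $h$ be real and smooth near $0$, with $\frac12\le h'(0)\le\frac32$ and all derivatives $O(1)$. Let $g\in C^{20}$ be supported in a sufficiently small fixed neighbourhood of $0$. Let $\lambda$ be real and put $L=1+|\lambda|$. For $s\in\mathcal R$,*
$$\int g(z)e^{i\lambda h(z)}\rho(z)\,d^\times z\ll\|g\|_{C^{20}}\,L^{2\varepsilon}(1+|\tau|)^{-1/2}(1+|\tau|/L)^{-4}.$$

*Proof.* Assume $\|g\|_{C^{20}}=1$, and treat the two signs of $z$ separately. Split the integral smoothly into a piece $z\ll1/L$ and $O(\log2L)$ pieces $z\asymp Y$ with $Y\ge1/L$.

The first piece is $L^{-s}$ times the Mellin transform of a function with bounded support and bounded derivatives. It is therefore $\ll L^\varepsilon(1+|\tau|)^{-5}$.

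In the other pieces put $z=Ye^v$. This produces a factor $Y^\sigma\ll L^\varepsilon$ and the phase $\tau v+\lambda h(Ye^v)$. The first two derivatives of $\lambda h(Ye^v)$ have size $\asymp|\lambda|Y$, and the higher one are $\ll|\lambda|Y$.

Let $C$ be a large constant. If $|\tau|\le C(1+|\lambda|Y)$, then $|\tau|\ll L$, and the second derivative test gives $(1+|\lambda|Y)^{-1/2}\ll(1+|\tau|)^{-1/2}$. Otherwise five integrations by parts give $(1+|\tau|)^{-5}$. ∎

**Lemma 4.** *For $s\in\mathcal R$,*
$$\sqrt T\,Z_\infty\ll T^{2\varepsilon}\Big(\frac{TU}{1+|\tau|}\Big)^{1-\sigma}\Big(1+\frac{|\tau|U}T\Big)^{-4}.\tag{3.1}$$

*Proof.* Put $x=bc/ad$. After integration over the scalar matrices, $Z_\infty$ is a constant multiple of
$$\int_{PGL_2(\mathbb R)}F(g)\,(a/d)^{-it}\rho(x)\frac{|1-x|}{|x|}\,dg .$$
The outer factors $m$ and $m^*$ of $F$ integrate to $1$.

Since $M^2=\Lambda$, the matrix $\exp(rM)$ is a scalar multiple of $1+zM$, where $dr=dz/(1-\Lambda z^2)$. The entries of $\mathbf n(x_1)(1+zM)\mathbf n(-x_2)$ are
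$$a=a_0+x_1z,\qquad b=\nu z+x_1d_0-x_2a_0-x_1x_2z,\qquad c=z,\qquad d=d_0-x_2z,$$
with $a_0=1+\theta z$ and $d_0=1-\theta z$. Hence $Z_\infty$ is a constant multiple of
$$TU\iiint k_\mu(\sqrt Tx_1)\,k_\mu(\sqrt Tx_2)\,\tilde k(Ur)\,e^{iT\Theta}\rho(x)\frac{|1-x|}{|x|}\,dx_1\,dx_2\,dr.\tag{3.2}$$
Here $\tilde k$ is the autocorrelation of $k_{\mu'}$, and
$$\Theta=-x_1+x_2+\theta\log(a/d)-2\Lambda r .$$

Let $O_2$ denote any analytic function of $x_1,x_2,z,\theta,\nu$ that vanishes to second order at $x_1=x_2=0$. Put $\ell=x_1/a_0-x_2/d_0$. Then
$$\frac b{ad}=\frac{\nu z+(1-\Lambda z^2)\ell}{a_0d_0}+O_2,\qquad \Theta=-\ell+\Theta_0(z)+O_2,$$
where $\Theta_0(0)=0$ and
$$\Theta_0'(z)=\frac{2\theta^2}{1-\theta^2z^2}-\frac{2\Lambda}{1-\Lambda z^2}=\frac{-2\nu}{(1-\theta^2z^2)(1-\Lambda z^2)} .$$

Introduce the variables
$$w=\frac{a_0d_0}{1-\Lambda z^2}\cdot\frac b{ad},\qquad z_1=\frac{1-\Lambda z^2}{a_0d_0}\,z,$$
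so that $x=wz_1$. The preceding formulas become
$$w=\nu h_1(z_1)+\ell+O_2,\qquad \Theta=-w-\nu h_2(z_1)+O_2,$$
where
$$h_1=\frac z{1-\Lambda z^2},\qquad h_2=\int_0^z\frac{2\,d\zeta}{(1-\theta^2\zeta^2)(1-\Lambda\zeta^2)}-h_1 .$$
Both $h_1$ and $h_2$ are analytic and equal to $z_1+O(z_1^2)$, uniformly in $\theta$ and $\nu$.

On the support of (3.2), $T\cdot O_2$ has bounded derivatives in $\sqrt Tx_1$, $\sqrt Tx_2$ and $z$. Also $\partial w/\partial x_1=1+O(\delta)$. We take $w,z_1,x_2$ as variables and integrate over $x_2$. Writing $z$ again for $z_1$, we obtain
$$\sqrt T\,Z_\infty=TU\iint A\big(\sqrt T(w-\nu h_1(z)),\,Uz\big)\,e^{-iT(w+\nu h_2(z))}\rho(wz)\,d^\times w\,d^\times z .\tag{3.3}$$
The amplitude $A$ has bounded $C^N$ norm, and both of its arguments are $O(\delta)$ on its support.

Let $\hat A(\xi,\zeta)$ be the Fourier transform of $A(v,\zeta)$ in $v$. Write $A=A_1+A_2$, where $\hat A_1=\beta(\xi/\sqrt T)\hat A$ and $\beta\in C_c^\infty(-\frac12,\frac12)$ is a fixed function equal to $1$ near $0$.

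The derivatives of $A_2$ of order at most $20$ are $\ll T^{-50}(1+|v|)^{-50}$. Each differentiation of the integrand of (3.3) in $w$ or $z$ costs $O(T)$. So integration by parts shows that $A_2$ contributes $\ll T^{-20}(1+|\tau|)^{-10}$, which is acceptable.

For $A_1$ we use Fourier inversion. By Tate's local functional equation, the integral over $w$ turns $e^{-i(T-\xi\sqrt T)w}$ into $\gamma(s)(T-\xi\sqrt T)^{-s}$. Here $\gamma(s)$ is $2\Gamma(s)\cos\frac{\pi s}2$ or $-2i\Gamma(s)\sin\frac{\pi s}2$. Since $|\xi|\le\frac12\sqrt T$, this factor is
$$\ll(1+|\tau|)^{\sigma-1/2}T^{-\sigma}.$$

The remaining integral over $z=\zeta/U$ is
$$U^{-s}\int\hat A_1(\xi,\zeta)e^{i\lambda h(\zeta)}\rho(\zeta)\,d^\times\zeta,\qquad \lambda=-\frac{\nu T}U,\qquad h(\zeta)=U\Big(h_2+\frac{\xi}{\sqrt T}h_1\Big)\Big(\frac\zeta U\Big).$$
Lemma 3 applies, with $L\le2T/U$ and $\|\hat A_1(\xi,\cdot)\|_{C^{20}}\ll(1+|\xi|)^{-2}$. Integrating over $\xi$ gives (3.1). ∎

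**Lemma 5.** *Let $\psi$ have conductor $q_\psi$, and put $\tilde q=[q,q_\psi]$. Then $Z_{\rm fin}$ vanishes unless $\tilde q\mid Q^2(2p_1p_2p_3)^C$, where $C$ is absolute. Moreover*
$$qq_1Z_{\rm fin}\ll Q^{O(\varepsilon)}\times\begin{cases}Q/\tilde q&\text{if }\sigma=\frac12,\\ 1/q_\psi&\text{if }|\sigma|\le\varepsilon\text{ and }q_\psi\mid q,\\ 1&\text{if }|\sigma-1|\le\varepsilon\text{ and }\psi=1.\end{cases}\tag{3.4}$$

*Proof.* Let $Z_p$ be the $p$-adic integral, and let $p^m\,\|\,q_\psi$. If $p\nmid qq_1p_1p_2p_3$, then $Z_p$ equals its Euler factor for $m=0$ and vanishes otherwise.

For the other primes let $p^n\,\|\,qq_1$ and $P=p^n$. The quotient of $Z_p$ by its Euler factor is a Laurent polynomial in $p^{-s}$ of degree $O(n+1)$. By the maximum principle, moving $\sigma$ by $O(\varepsilon)$ changes its supremum on a vertical line by at most a factor $(pP)^{O(\varepsilon)}$. So it suffices to estimate $Z_p$ for $\varepsilon\le\sigma\le1-\varepsilon$, where it converges absolutely. A bounded factor for each prime is absorbed by $Q^\varepsilon$.

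*(i) The primes $p_1,p_2,p_3$, and $p=2$ if $2\mid q_1$.* Here $\Psi_p\ll p^C$. It is supported in $p^{-C}\mathcal M_p$ and is invariant under translation by $p^C\mathcal M_p$. Thus $Z_p\ll p^{O(1)}$, and $Z_p=0$ unless $m=O(1)$. This is acceptable because $p\ll\log2Q$.

For the remaining $p\mid qq_1$, the function $\Psi_p$ is supported on the matrices
$$\mathbf n(1/P)\,\gamma\,\mathbf n(-1/P)=\begin{pmatrix}A/P&B/P^2\\C&D/P\end{pmatrix},\qquad\gamma\in\mathcal M_p .$$
The entries are characterized by
$$C\in\mathbb Z_p,\qquad A\equiv C\equiv-D\pmod P,\qquad A+B\equiv C+D\pmod{P^2},$$
and $AD-BC=P^2\det\gamma$. With the additive probability measure $d\gamma$ on $\mathcal M_p$,
$$PZ_p=\frac{(1-1/p)^{-4}}P\int_{\mathcal M_p}\Psi^0_p(\gamma)\,\overline\omega\Big(\frac AD\Big)\rho\Big(\frac{BC}{AD}\Big)\frac{d\gamma}{|BC|_p}.\tag{3.5}$$

For $0\le l<n$, let $I_l$ be the part of (3.5) on which $C$ has valuation $l$. Then $A,B,D$ also have valuation $l$, so trivially $I_l\ll p^l/P$.

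Let $I_n$ be the part on which $P\mid C$. Dividing all four variables by $P$ gives
$$I_n=P\int_{\substack{a,b,c,d\in\mathbb Z_p\\ a+b\equiv c+d\ (P)}}\Omega(ad-bc)\,\overline\omega\Big(\frac ad\Big)\rho\Big(\frac{bc}{ad}\Big)|ad|_p\,d^\times a\,d^\times b\,d^\times c\,d^\times d .\tag{3.6}$$
Here $\Omega=1$ if $p\mid q$, and $\Omega$ is the Legendre symbol if $p\mid q_1$.

*(ii) The primes $p\mid q$.* Let $l<n$. Translating $B$ by multiples of $P^2$ shows that $I_l=0$ unless $m\le2n-l$.

Next suppose that $l\ge1$ and $m<2n-l$. Choose $y\in1+p^{n-1}\mathbb Z_p$ with $\omega_p(y)\ne1$, and substitute
$$(A,B)\mapsto\big(yA,\ yB-(y-1)(A+B)\big).$$
This fixes $A+B$ and preserves both the domain of $I_l$ and the measure. Since $P\mid A+B$, the new $B$ lies in $yB(1+p^{2n-1-l}\mathbb Z_p)$. The integrand is therefore multiplied by $\overline\omega_p(y)$, and so $I_l=0$. Consequently
$$\sum_{l<n}I_l\ll\begin{cases}1/P&(m\le n),\\ Pp^{-m}&(n<m\le2n),\end{cases}$$
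and this sum vanishes for $m>2n$.

In (3.6) we detect the congruence with additive characters. Then $I_n$ becomes a sum over $\xi\bmod P$ of products of four Gauss integrals
$$\int_{\mathbb Z_p}\eta(x)\,\mathrm e_p(\pm\xi x/P)\,d^\times x,\qquad\eta=\overline\omega\rho^{-1}|\cdot|,\quad\rho,\quad\rho,\quad\omega\rho^{-1}|\cdot| .$$
Let $m_1,m,m,m_4$ be the conductor exponents of these four characters. At least one of them is $\ge n$, because $\omega_p$ has conductor $P$. So only units $\xi$ contribute, and $I_n=0$ unless all four exponents are $\le n$.

If $|\eta|=|\cdot|^{\sigma'}$ and $\eta$ has conductor exponent $m'\le n$, its Gauss integral is $\ll P^{-\sigma'}p^{m'(\sigma'-1/2)}$. Hence
$$I_n\ll P^{-1}p^{(m_1+m_4-2m)(1/2-\sigma)}.$$

Collecting these bounds, we have:

- $PZ_p\ll p^{-m}$ if $m\le n$ and $\sigma\le\frac12$;
- $PZ_p\ll1$ if $m=0$;
- $PZ_p\ll Pp^{-m}$ if $n<m\le2n$;
- $Z_p=0$ if $m>2n$.

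*(iii) The odd primes $p\mid q_1$.* Now $P=p$ and $\omega_p$ is unramified. In $I_0$, fix $A,C,D$ and use $\Delta=\det\gamma$ as a variable in place of $B$. The inner integral is
$$\int_{\mathbb Z_p^\times}\Big(\frac\Delta p\Big)\rho\Big(1-\frac{p^2\Delta}{AD}\Big)\,d\Delta .$$
It vanishes unless $m=3$, and in that case it is a Gauss sum of modulus $p^{-1/2}$. Thus $I_0\ll p^{-3/2}$.

In (3.6), the congruence and $\Omega$ depend only on the variables modulo $p$, so $I_1=0$ unless $m\le1$. At least one variable is a unit, and the congruence confines it to one class modulo $p$. Hence $I_1\ll1$.

Altogether $pZ_p\ll p^{3/2-m}$ for $m\le3$, while $pZ_p\ll1$ for $m=0$ and $Z_p=0$ for $m>3$.

Multiplying the local estimates proves the lemma. ∎

## 4. Completion of proof

By Lemma 1, it remains to bound $qq_1\sqrt T$ times each term of (2.7). We suppress factors $(QT)^{O(\varepsilon)}$.

**The integrals.** We use the classical fourth moment [10, Theorem 10.1]:
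$$\sum_{\psi:\ q_\psi\mid\tilde q}\ \int_{-Y}^Y|L(\tfrac12+i\tau,\psi)|^4\,d\tau\ll(\tilde qY)^{1+\varepsilon}\qquad(Y\ge1).\tag{4.1}$$

By Lemma 5, $\tilde q$ takes $\ll Q^\varepsilon$ values. Fix one of them. The conductors of $\psi$, $\overline{\psi\chi}$ and $\overline\psi\chi$ all divide $\tilde q$.

Put $V(\tau)=(1+|\tau|U/T)^{-4}$, and let $L_-$ and $L_+$ denote the last two factors of (2.6) at $s=\frac12+i\tau$. By (3.1) and (3.4), the contribution of this $\tilde q$ is
$$\ll\frac Q{\tilde q}(TU)^{1/2}\sum_\psi\int\frac{|L(\frac12+i\tau,\psi)|^2}{(1+|\tau|)^{1/2}}\,|L_-L_+|\,V(\tau)\,d\tau .$$
Applying (4.1) on dyadic ranges gives
$$\sum_\psi\int\frac{|L(\frac12+i\tau,\psi)|^4}{1+|\tau|}V(\tau)\,d\tau\ll\tilde q,\qquad \sum_\psi\int|L_\pm|^4V(\tau)\,d\tau\ll\tilde q\Big(\frac TU+|t|\Big).$$
By Hölder's inequality, the integrals in (2.7) therefore contribute
$$\ll Q(TU)^{1/2}\Big(\frac TU+|t|\Big)^{1/2}\ll QT+Q(UT|t|)^{1/2}.\tag{4.2}$$

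**The residue at $s=1$.** Integrate over the circle $|s-1|=\varepsilon$. On it, $\sqrt TZ_\infty$, $qq_1Z_{\rm fin}$ and $\zeta(s)^2$ are all $\ll1$, by (3.1) and (3.4). Each of the other two $L$-functions is $\ll(qT)^{1/2}$, by the functional equation. The contribution is
$$\ll qT\le QT.\tag{4.3}$$

**The residues on $\sigma=0$.** Integrate over the boundary of the union of the discs of radius $\varepsilon$ about $0$, $it$ and $-it$. This contour has bounded length, lies in $\mathcal R$, and keeps a distance at least $\varepsilon$ from all three points. On it,
$$\sqrt TZ_\infty\ll\frac{TU}{1+|\tau|},\qquad qq_1Z_{\rm fin}\ll\frac1{q_\psi},\qquad L(s,\psi)^2\ll q_\psi(1+|\tau|),$$
and the other two $L$-functions are $\ll1$. The contribution is
$$\ll TU.\tag{4.4}$$

Adding (4.2), (4.3) and (4.4) gives (2.1). After renaming $\varepsilon$, this proves the Theorem. ∎
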